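\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\def\norm#1{\|#1\|}
\def\jb#1{\langle#1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf A short proof of global well-posedness and the inviscid limit for the Korteweg-de Vries-Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} For the equation
\[
u_t+u_{xxx}+\epsilon|\partial_x|^{2\alpha}u+(u^2)_x=0,\qquad 0<\epsilon,\alpha\le1,
\]
we give a short proof of the theorems of Guo and Wang: global well-posedness in $H^s$ for $s>s_\alpha$ and, for $s>-3/4$, uniformity in $\epsilon$ and convergence to KdV. The I-method is replaced by the observation that the $L^2$ norm of the inverse Gardner transform of $u$ cannot increase. One bilinear estimate and one contraction then give all three results.

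\section{Introduction}

This paper concerns real-valued solutions on $\R\times\R_+$ of the Korteweg-de Vries-Burgers (KdV-B) equation
\begin{equation}\label{kdvb}
u_t+u_{xxx}+\epsilon\Lambda^{2\alpha}u+(u^2)_x=0,\qquad u(0)=\phi,
\end{equation}
where $\Lambda=|\partial_x|$ and $0<\epsilon,\alpha\le1$. It is a model for damped long waves \cite{OS}, and at $\epsilon=0$ it becomes the KdV equation.

For $\alpha=1$, Molinet and Ribaud \cite{MR} proved global well-posedness in $H^s$, $s>-1$, by building the dissipation into Bourgain's spaces. The endpoint was reached in \cite{MV}. For general $\alpha$, Vento \cite{Vento} and Guo and Wang \cite{GW} independently obtained the range $s>s_\alpha$, where
\[
s_\alpha=\begin{cases}-3/4,&0<\alpha\le1/2,\\ -3/(5-2\alpha),&1/2<\alpha\le1.\end{cases}
\]
Both proofs rest on a long case analysis and on Tao's multiplier estimates \cite{Tao}.

For KdV, well-posedness in $H^s$, $s>-3/4$, was proved locally in \cite{KPV}, following \cite{Bour}, and globally in \cite{CKSTT} by the I-method. Guo and Wang showed that in this range the theory of \eqref{kdvb} is uniform in $\epsilon$, and deduced the inviscid limit. This required a second bilinear estimate and an $\epsilon$-dependent version of the quartic modified energy of \cite{CKSTT}. Related inviscid limits are treated in \cite{Mol,LL}, at nonnegative regularity.

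We reprove the three theorems of \cite{GW}. Write $S_T^\epsilon$ and $S_T$ for the solution maps of \eqref{kdvb} and of KdV on $[0,T]$. The spaces are those of \cite{GW} and are recalled in Section 2.

\begin{theorem}\label{t1}
Let $0<\epsilon,\alpha\le1$, $s>s_\alpha$ and $T>0$. For each $\phi\in H^s(\R)$, \eqref{kdvb} has exactly one solution $u$ in
\[
Z_T=C([0,T];H^s)\cap X^{1/2,s,\alpha}_T.
\]
The map $S^\epsilon_T:H^s\to Z_T$ is smooth, and $u\in C((0,\infty);H^\infty)$.
\end{theorem}

\begin{theorem}\label{t2}
Let $0<\alpha\le1$ and $s>-3/4$. There is a continuous function $C(T,R)$ such that, whenever $0<\epsilon\le1$ and $\norm{\phi_1}_{H^s},\norm{\phi_2}_{H^s}\le R$,
\[
\norm{S^\epsilon_T\phi_1-S^\epsilon_T\phi_2}_{F^s(T)}\le C(T,R)\norm{\phi_1-\phi_2}_{H^s}.
\]
In particular $\norm{S_T^\epsilon\phi}_{F^s(T)}\le C(T,\norm\phi_{H^s})\norm\phi_{H^s}$, and both bounds hold in $C([0,T];H^s)$.
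\end{theorem}

\begin{theorem}\label{t3}
Let $0<\alpha\le1$, $s>-3/4$, $T>0$ and $\phi\in H^s(\R)$. As $\epsilon\to0^+$, $S^\epsilon_T\phi\to S_T\phi$ in $F^s(T)$, and hence in $C([0,T];H^s)$.
\end{theorem}

The proof is shorter for three reasons.

First, no modified energies are needed. Write $-u/3=w_x+\kappa w+w^2$ with $\kappa$ large. The KdV flow conserves $\norm w_{L^2}$. This quantity is a convex and translation-invariant function of $u$, while $e^{-t\Lambda^{2\alpha}}$ is an average of translations. So the dissipation can only decrease it. The rigorous version is the identity \eqref{key}.

Second, a single bilinear estimate covers both thresholds $s_\alpha$ and $-3/4$. Apart from one low-frequency interaction, all its dyadic sums converge geometrically.

Third, this estimate puts the nonlinearity in a space that admits sharp time cutoffs. After adding $u$ to both sides of \eqref{kdvb}, the Duhamel operator becomes the Fourier multiplier $(1+\epsilon|\xi|^{2\alpha}+i(\tau-\xi^3))^{-1}$. Its uniform boundedness and its continuity in $\epsilon$ are evident. The inviscid limit is then the continuity of a fixed point in a parameter.

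\begin{remark}\rm
The substitution above is Gardner's \cite{MGK}. The Miura map and the transmission coefficient were used to bound KdV solutions in negative Sobolev spaces in \cite{BK,KT,KVZ}; see \cite{KKL} for the Gardner variable. Up to normalization, $\norm w_{L^2}^2$ is the logarithm of the renormalized perturbation determinant of \cite{KVZ}, whose convexity appears in \cite{KV}. Our integration in $\kappa$ is taken from \cite{KVZ}. Shan \cite{Shan} applies the determinant to the weakly damped periodic equation. We have not seen the monotonicity under $\Lambda^{2\alpha}$ in the literature.

Proposition \ref{conv} is an elementary part of the estimates in \cite{KPV,Tao}. Using a modulation exponent below $1/2$, with a stronger norm at low frequency, goes back to \cite{Bour,CK}; the case $\nu=0$ of Proposition \ref{bil} is a variant of \cite[Lemma 5.10]{Hol}. The even extension of the semigroup to $t<0$ is from \cite{MR}. Everything we use from these works is proved below.
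\end{remark}

Section 2 fixes notation and Section 3 proves the bilinear estimate. Section 4 contains the local theory. The a priori bound and Theorems \ref{t1} and \ref{t2} are proved in Section 5, and Theorem \ref{t3} in Section 6.

\section{Notation and Definitions}

Let $\widehat u(\xi,\tau)=\int e^{-ix\xi-it\tau}u\,dx\,dt$, and put $\zeta=(\xi,\tau)$, $\sigma=\tau-\xi^3$, $\jb\xi=(1+\xi^2)^{1/2}$. The letters $N,M,L$ denote powers of $2$, and $a\approx N$ means $N\le a<2N$. For $\nu\in\{0,1\}$ set
\[
m(\zeta)=1+|\sigma|+\nu|\xi|^{2\alpha},\qquad \norm u_{X_\nu^{b,s}}=\norm{m^b\jb\xi^s\widehat u}_{L^2}.
\]
Thus $X_0^{b,s}$ is Bourgain's space, and $X_1^{b,s}$ is the space $X^{b,s,\alpha}$ of \cite{MR,GW}. The space $F^s$ of \cite{GW} has the equivalent norm
\[
\norm u_{F^s}^2=\sum_{N\ge1}N^{2s}\Big(\sum_{L\ge1}L^{1/2}\norm{\one_{\jb\xi\approx N}\one_{1+|\sigma|\approx L}\,\widehat u}_{L^2}\Big)^2 .
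\]
We write $F^s(T)$, $X_T^{b,s,\alpha}$, and so on, for the spaces of restrictions to $[0,T]$ with their quotient norms.

We treat two settings at once.
\begin{itemize}
\item $\nu=0$. Here $E^s=F^s$, $s_*=-3/4$ and $0\le\epsilon\le1$. All constants are independent of $\epsilon$.
\item $\nu=1$. Here $E^s=X^{1/2,s,\alpha}$ and $s_*=s_\alpha$. The number $\epsilon\in(0,1]$ is fixed, and constants may depend on it.
\end{itemize}
In both settings
\[
s_*=-\frac3{4-2\beta},\qquad\text{where }\beta=\max(\nu\alpha-\tfrac12,0).
\]
Given $s>s_*$, we fix $\rho$ with $1/2\le\rho<|s_*|$ and $-\rho\le s$. Note that $\rho<1$. Constants may depend on $\alpha,\rho,s$.

By the Cauchy-Schwarz inequality, in $L$ for the first inclusion and in $\sigma$ for the last,
\begin{equation}\label{emb}
X_\nu^{b,s}\subset E^s\cap F^s\quad(b>1/2),\qquad E^s\subset X_\nu^{1/2,s},\qquad F^s\subset C_b(\R;H^s).
\end{equation}
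We also need the standard estimate for sharp time cutoffs.

\begin{proposition}\label{cut}
If $0<b<c<1/2$ and $I$ is a bounded time interval, then
\[
\norm{\one_If}_{X_\nu^{-c,s}}\les|I|^{c-b}\norm f_{X_\nu^{-b,s}}.
\]
\end{proposition}
\begin{proof}
For $g\in H^c(\R)$ one has $\norm{\one_Ig}_{H^c}\les\norm g_{H^c}$ uniformly in $I$ \cite{Str}. Also $\norm{\one_Ig}_{L^2}\les|I|^c\norm g_{H^c}$, by the inequalities of H\"older and Sobolev. Apply these to $g(t)=e^{-it\xi^3}\mathcal F_xu(\xi,t)$ for each $\xi$. Since $m^c\sim\jb\sigma^c+\nu|\xi|^{2\alpha c}$, we get
\[
\norm{\one_Iu}_{X_\nu^{c,-s}}+|I|^{-c}\norm{\one_Iu}_{X_\nu^{0,-s}}\les\norm u_{X_\nu^{c,-s}}.
\]
H\"older's inequality gives $\norm{\one_Iu}_{X_\nu^{b,-s}}\les|I|^{c-b}\norm u_{X_\nu^{c,-s}}$, and the claim is the dual statement.
\end{proof}

\section{Bilinear estimate for KdV-B equation}

\begin{proposition}\label{bil}
There is $b\in(1/4,1/2)$ such that for every $s\ge-\rho$,
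\begin{equation}\label{eq:bil}
\norm{\partial_x(uv)}_{X_\nu^{-b,s}}\les\norm u_{E^{-\rho}}\norm v_{E^s}+\norm u_{E^s}\norm v_{E^{-\rho}}.
\end{equation}
\end{proposition}

We begin with a convolution estimate. Integrals over $\Gamma=\{\zeta_1+\zeta_2+\zeta_3=0\}$ are taken with respect to any two of the $\zeta_j$. We write $L_{\min}\le L_{\rm med}\le L_{\max}$ for $L_1,L_2,L_3$ in increasing order.

\begin{proposition}\label{conv}
Let $f_1,f_2,f_3\ge0$ satisfy $\norm{f_j}_{L^2}\le1$, with $f_j$ supported in $|\sigma|\le2L_j$. For measurable $\Omega\subset\Gamma$ put $J=\int_\Omega f_1(\zeta_1)f_2(\zeta_2)f_3(\zeta_3)$. Let $\{i,j,k\}=\{1,2,3\}$ and $\lambda>0$.
\begin{itemize}
\item[(a)] If $|\xi_i|\le\lambda$ on $\Omega$, then $J\les\lambda^{1/2}L_{\min}^{1/2}$.
\item[(b)] If $|\xi_i^2-\xi_j^2|\ge\lambda$ on $\Omega$, then $J\les\lambda^{-1/2}(L_iL_j)^{1/2}$.
\item[(c)] If $|\xi_k|\ge\lambda$ on $\Omega$ and $L_i\le L_j$, then $J\les\lambda^{-1/4}L_i^{1/2}L_j^{1/4}$.
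\end{itemize}
\end{proposition}
\begin{proof}
By Cauchy-Schwarz, $J^2$ is at most the supremum over $\zeta_k$ of the measure of the set of $\zeta_i$ on which the integrand is nonzero. On this set, for fixed $\xi_i$, the variable $\tau_i$ lies in an interval of length $4\min(L_i,L_j)$. Moreover $|p(\xi_i)|\le4\max(L_i,L_j)$, where
\[
p(\xi_i)=\tau_k+\xi_i^3-(\xi_i+\xi_k)^3=-(\sigma_i+\sigma_j).
\]
This is a quadratic polynomial, with $p'=3(\xi_i^2-\xi_j^2)$ and $p''=-6\xi_k$. In the three cases, $\xi_i$ is therefore confined to a set of measure $\les\lambda$, $\les\max(L_i,L_j)/\lambda$ and $\les(L_j/\lambda)^{1/2}$ respectively. In (a), take the better of the two choices of $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bil}]
On $\Gamma$ we have $\jb{\xi_3}^{s+\rho}\les\jb{\xi_1}^{s+\rho}+\jb{\xi_2}^{s+\rho}$, so it is enough to treat $s=-\rho$. Normalize $u$ and $v$ in $E^{-\rho}$, and put $g_1=\jb\xi^{-\rho}|\widehat u|$, $g_2=\jb\xi^{-\rho}|\widehat v|$. By duality we must show that
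\[
\int_\Gamma W\,g_1(\zeta_1)g_2(\zeta_2)g_3(\zeta_3)\les1,\qquad W=\frac{|\xi_3|\jb{\xi_1}^\rho\jb{\xi_2}^\rho}{\jb{\xi_3}^\rho},
\]
for all $g_3\ge0$ with $\norm{m^bg_3}_{L^2}\le1$. Decompose each $g_j$ according to $m(\zeta_j)\approx L_j\ge1$, and in frequency as described below. Let $J$ denote the integral of three such pieces, each normalized in $L^2$.

\smallskip
{\bf Case 1.} $|\xi_1|\le1$, or symmetrically $|\xi_2|\le1$.

Restrict to $\jb{\xi_2}\approx N$. Then $\jb{\xi_3}\sim N$ and $W\les N$. By (a), $J\les(L_2L_3)^{1/4}$. For large $N$, (b) applies to the pairs $(1,2)$ and $(1,3)$ with $\lambda\sim N^2$, and gives $J\les N^{-1}L_1^{1/2}(L_2L_3)^{1/4}$. Hence, for all $N$,
\[
WJ\les N\Big(\frac{L_1}{N^2}\Big)^{\frac12-\frac{\nu\alpha}8}(L_2L_3)^{1/4}\les L_1^{\frac12-\frac{\nu\alpha}8}L_2^{3/8}L_3^{1/4},
\]
where we used $L_2\ges N^{2\nu\alpha}$. Now
\[
\sum_{L_1}L_1^{\frac12-\frac{\nu\alpha}8}\norm{\one_{|\xi|\le1}\one_{m\approx L_1}g_1}_{L^2}\les1 .
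\]
This follows from the definition of $F^s$ if $\nu=0$, and from a geometric series if $\nu=1$. The sums in $L_2$ and $L_3$ are geometric for any $b>1/4$. We sum in $N$ by Cauchy-Schwarz.

\smallskip
{\bf Case 2.} $|\xi_1|,|\xi_2|>1$.

Restrict to $|\xi_j|\approx N_j$, allowing $N_3<1$. Put $N=\max N_j\ge1$, $M=\min N_j$ and $\Pi=L_1L_2L_3$. Two of the frequencies are comparable to $N$, and $\sigma_1+\sigma_2+\sigma_3=-3\xi_1\xi_2\xi_3$. Therefore
\begin{equation}\label{res}
L_{\max}\ges N^2M,\qquad L_{\rm med}\ges N^{2\nu\alpha},\qquad W\les M\jb M^{-\rho}N^{2\rho}.
\end{equation}
The last bound is clear if $N_3=M$. Otherwise $M\ge1$, and $W\les NM^\rho\le M^{1-\rho}N^{2\rho}$ because $\rho\ge1/2$.

Suppose $M\le N/8$. Then $|\xi_i^2-\xi_j^2|=|\xi_k||\xi_i-\xi_j|\ges NM$ for every pair. Using (a), and (b) for the two smallest $L_j$, we get
\[
J\les\Big(\frac{L_{\min}L_{\rm med}}{NM}\Big)^{1/2}\min\big(1,MN^{1/2}L_{\rm med}^{-1/2}\big).
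\]
Together with \eqref{res} and $\min(1,a)\le\min(1,a^\rho)$, this gives
\[
WJ\les\Pi^{1/2}N^{2\rho-3/2}\jb M^{-\rho}\min\big(1,MN^{1/2-\nu\alpha}\big)\le\Pi^{1/2}N^{(2-\beta)\rho-3/2}.
\]
The power of $N$ is negative precisely because $\rho<|s_*|$.

Suppose $M>N/8$. Then (c) and \eqref{res} give
\[
WJ\les N^{1+\rho}N^{-1/4}L_{\min}^{1/2}L_{\rm med}^{1/4}\les\Pi^{1/2}N^{\rho-3/4-\nu\alpha/2}.
\]
This power is negative too: either $\rho<3/4$, or $\nu\alpha>1/2$ and $\rho<1$.

Thus $WJ\les\Pi^{1/2}N^{-\gamma}$ throughout Case 2, for some $\gamma>0$. We also have the crude bound $WJ\les\Pi^{1/6}M^{1/2}N^3$ from (a). Interpolating,
\[
WJ\les\Pi^{1/2-\theta/3}M^{\theta/2}N^{3\theta-(1-\theta)\gamma}.
\]
Choose $\theta\in(0,1/2)$ with $7\theta/2<(1-\theta)\gamma$, and then $b\in(1/2-\theta/3,1/2)$. Each piece of $g_j$ has $L^2$ norm $\les L_j^{-b}$. The sums over $L_1,L_2,L_3\ge1$, over $M\le N$ and over $N\ge1$ therefore converge geometrically.
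\end{proof}

The estimate also gives the nonlinearity its meaning. Let $P_{\le n}$ be the projection to $|\xi|\le n$. If $u\in E^s$, then $P_{\le n}u\in L^4(\R^2)$ by the inequalities of Sobolev and Bernstein, and $P_{\le n}u\to u$ in $E^s$. We define
\[
\partial_x(uv)=\lim_{n\to\infty}\partial_x(P_{\le n}u\,P_{\le n}v).
\]
This definition is the same in both settings. It shows that $\one_I\partial_x(uv)$ depends only on the restrictions of $u$ and $v$ to $I$. A \emph{solution} on $[0,T]$ is a function in $C([0,T];H^s)\cap E^s(T)$ that has the given initial value and satisfies \eqref{kdvb} in distributions.

\section{Uniform LWP for KdV-B equation}

Fix $c\in(b,1/2)$ and put $\cN^s=X_\nu^{-c,s}$. We write \eqref{kdvb} as
\[
u_t+u_{xxx}+\epsilon\Lambda^{2\alpha}u+u=G(u),\qquad G(u)=u-\partial_x(u^2).
\]
With $A=1+\epsilon|\xi|^{2\alpha}$, define $U_\epsilon(\phi,f)$ by
\begin{equation}\label{U}
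\widehat{U_\epsilon(\phi,f)}=\frac{2A}{A^2+\sigma^2}\,\widehat\phi(\xi)+\frac{\widehat f(\xi,\tau)}{A+i\sigma}.
\end{equation}
The first term is the time Fourier transform of $e^{-A|t|+it\xi^3}\widehat\phi(\xi)$.

\begin{proposition}\label{lin}
Let $\phi\in H^s$, $f\in\cN^s$ and $u=U_\epsilon(\phi,f)$.
\begin{itemize}
\item[(i)] $\norm u_{E^s}+\norm u_{F^s}\les\norm\phi_{H^s}+\norm f_{\cN^s}$.
\item[(ii)] If $f$ vanishes for $t<0$, then $u$ is the only solution in $C([0,T];H^s)$ of
\[
u_t+u_{xxx}+\epsilon\Lambda^{2\alpha}u+u=f\ \text{ on }(0,T),\qquad u(0)=\phi.
\]
\item[(iii)] If $\nu=0$, then $u\in F^s$ depends continuously on $(\epsilon,\phi,f)$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) We have $m\les|A+i\sigma|$. So the second term of \eqref{U} is bounded in $X_\nu^{1-c,s}$, and \eqref{emb} applies. For the first term, $A\sim A_N=1+\epsilon N^{2\alpha}$ when $\jb\xi\approx N$. The bounds in $F^s$ and in $X_\nu^{1/2,s}$ follow respectively from
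\[
\sum_L\frac{LA_N}{(A_N+L)^2}\les1,\qquad\int_\R\frac{(A+|\sigma|)A^2}{(A^2+\sigma^2)^2}\,d\sigma\les1 .
\]

(ii) The function $v=U_\epsilon(0,f)\in C_b(\R;H^s)$ solves the equation on all of $\R$. Continuous solutions of the homogeneous equation are given by the semigroup. This proves uniqueness, and it gives $\norm{v(0)}_{H^s}\le e^{t}\norm{v(t)}_{H^s}$ for $t<0$. Letting $t\to-\infty$ we find $v(0)=0$, so $u(0)=\phi$.

(iii) By (i) and density, it suffices to prove continuity in $\epsilon$ for fixed $(\phi,f)$ with $\widehat\phi$ compactly supported. This holds in $X_0^{1-c,s}$ by dominated convergence.
\end{proof}

Propositions \ref{cut} and \ref{bil} give
\begin{equation}\label{non}
\begin{split}
\norm{\one_Iu}_{\cN^s}&\les|I|^{c-b}\norm u_{E^s},\\
\norm{\one_I\partial_x(uv)}_{\cN^s}&\les|I|^{c-b}\big(\norm u_{E^{-\rho}}\norm v_{E^s}+\norm u_{E^s}\norm v_{E^{-\rho}}\big).
\end{split}
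\end{equation}
We take the forcing term as the unknown, because it can be cut and pasted in time. Let $B_R=\{\phi\in H^s:\norm\phi_{H^{-\rho}}<R\}$.

\begin{proposition}\label{loc}
Let $s\ge-\rho$ and $R>0$, and let $\delta>0$ be small in terms of $R$ and $s$. There is a smooth map $f_\epsilon:B_R\to\cN^s$, Lipschitz on $H^s$-bounded sets, such that $f_\epsilon(0)=0$ and $f=f_\epsilon(\phi)$ satisfies
\begin{equation}\label{fix}
f=\one_{[0,\delta]}\,G\big(U_\epsilon(\phi,f)\big).
\end{equation}
If $\nu=0$, then $\delta$ and the Lipschitz constants are independent of $\epsilon$, and $f_\epsilon(\phi)$ is continuous in $(\epsilon,\phi)$.
\end{proposition}
\begin{proof}
For $\mu>0$, give $H^s$ the equivalent norm $\norm\cdot_{\mu}=\norm\cdot_{H^{-\rho}}+\mu\norm\cdot_{H^s}$, and do likewise for $E^s$ and $\cN^s$. In these norms Proposition \ref{lin}(i) holds uniformly in $\mu$. By \eqref{non}, so does
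\[
\norm{\one_Iu}_\mu+\norm{\one_I\partial_x(uv)}_\mu\les|I|^{c-b}\norm u_\mu(1+\norm v_\mu).
\]
Given an $H^s$-bounded subset of $B_R$, choose $\mu$ so small that $\norm\phi_\mu<R+1$ on it. If $\delta^{c-b}(R+2)^2$ is small enough, the right side of \eqref{fix} maps the ball $\norm f_\mu\le1$ into the ball $\norm f_\mu\le1/2$, with Lipschitz constant at most $1/2$. These balls increase as $\mu$ decreases, so the fixed point does not depend on $\mu$.

The right side of \eqref{fix} is a continuous polynomial in $(\phi,f)$. For $\nu=0$ it is also continuous in $(\epsilon,\phi,f)$, by Proposition \ref{lin}(iii). The remaining claims follow from the contraction principle with parameters.
\end{proof}

By Proposition \ref{lin}(ii), $U_\epsilon(\phi,f_\epsilon(\phi))$ is a solution on $[0,\delta]$.

\begin{proposition}\label{uniq}
Two solutions on $[0,T]$ with the same initial value coincide.
\end{proposition}
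\begin{proof}
Let $u,v\in E^s$ be extensions of the two solutions. Let $z\in E^s$ agree with $u-v$ on $[0,\delta]$, where $\delta\le T$. By Proposition \ref{lin}(ii),
\[
u-v=U_\epsilon\big(0,\one_{[0,\delta]}[z-\partial_x((u+v)z)]\big)\quad\text{on }[0,\delta].
\]
Use \eqref{non} and take the infimum over $z$:
\[
\norm{u-v}_{E^s(\delta)}\les\delta^{c-b}\big(1+\norm{u+v}_{E^s}\big)\norm{u-v}_{E^s(\delta)}.
\]
So $u=v$ on $[0,\delta]$, for a $\delta$ that depends only on $\norm{u+v}_{E^s}$. This norm is invariant under time translation, so we may iterate.
\end{proof}

\section{Uniform global well-posedness for KdV-B equation}

The next proposition replaces the I-method. Its constant depends only on $\rho$.

\begin{proposition}\label{apr}
Let $\epsilon\ge0$, and let $u\in C([0,T];H^3)$ be a real solution of \eqref{kdvb}. Then
\[
\sup_{0\le t\le T}\norm{u(t)}_{H^{-\rho}}\les\big(1+\norm\phi_{H^{-1}}^2\big)^\rho\norm\phi_{H^{-\rho}}.
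\]
\end{proposition}
\begin{proof}
The function $q=-u/3\in C^1([0,T];L^2)$ satisfies
\[
q_t+q_{xxx}-6qq_x=-\epsilon\Lambda^{2\alpha}q.
\]
For $\kappa\ge1$ let $K=(\kappa+\partial_x)^{-1}$. This is convolution with $e^{-\kappa x}\one_{x>0}$, a function of $L^2$ norm $(2\kappa)^{-1/2}$. Hence
\begin{equation}\label{K}
K\text{ and }K^*\text{ map }L^1\to L^2\text{ and }L^2\to L^\infty\text{ with norm at most }(2\kappa)^{-1/2}.
\end{equation}
In Steps 1--3 we work on a time interval where $\norm{Kq}_2<\sqrt\kappa/4$.

\smallskip
{\bf Step 1.} \emph{The Gardner transform.} On the ball $\norm w_2\le\sqrt\kappa/3$ we have $(2\kappa)^{-1/2}\norm w_2\le1/4$. By \eqref{K}, the map $w\mapsto Kq-K(w^2)$ is a contraction of this ball into its interior. Its fixed point satisfies
\begin{equation}\label{gard}
q=w_x+\kappa w+w^2,\qquad\tfrac34\norm w_2\le\norm{Kq}_2\le\tfrac54\norm w_2 .
\end{equation}
By \eqref{K}, $w\in L^\infty$. Iterating $w=K(q-w^2)$ then gives $w\in H^4$. By the implicit function theorem, $t\mapsto w(t)\in L^2$ is $C^1$, and $w_t=K(q_t-2ww_t)\in H^1$.

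Let $\cL=\partial_x+\kappa+2w$. Differentiating \eqref{gard} gives
\[
q_t=\cL w_t,\qquad q_{xxx}=\cL w_{xxx}+6w_xw_{xx},\qquad qq_x=\cL\big((w^2+\kappa w)w_x\big)+w_xw_{xx}.
\]
Therefore
\begin{equation}\label{miura}
\cL z=-\epsilon\Lambda^{2\alpha}q,\qquad\text{where }z=w_t+w_{xxx}-6(w^2+\kappa w)w_x\in H^1 .
\end{equation}

\smallskip
{\bf Step 2.} \emph{The derivative of $\norm w_2^2$.} By \eqref{K}, the map $h\mapsto2K^*(w(1-h))$ is a contraction of the unit ball of $L^\infty$. Its fixed point satisfies
\[
h\in H^1,\qquad h\le1,\qquad\cL^*h=2w.
\]
Since $\int ww_{xxx}=\int(w^3+\kappa w^2)w_x=0$, \eqref{miura} gives
\begin{equation}\label{der}
\frac d{dt}\norm w_2^2=2\int wz\,dx=\int h\,\cL z\,dx=-\epsilon\int h\,\Lambda^{2\alpha}q\,dx .
\end{equation}

\smallskip
{\bf Step 3.} \emph{The sign.} For $y\in\R$ put $q^y=q(\cdot+y)$ and $d=w(\cdot+y)-w$. By \eqref{gard}, $q^y-q=\cL d+d^2$. Since $\norm{w+d}_2=\norm w_2$, we have $2\int wd=-\int d^2$. Thus
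\begin{equation}\label{key}
\int h\,(q-q^y)\,dx=-\int(2wd+hd^2)\,dx=\int(1-h)\,d^2\,dx\ge0 .
\end{equation}
Now, with convergence in $L^2$ and with $c_\alpha>0$,
\[
\Lambda^{2\alpha}q=c_\alpha\int_0^\infty\frac{2q-q^y-q^{-y}}{y^{1+2\alpha}}\,dy\quad(0<\alpha<1),\qquad
\Lambda^2q=\lim_{y\to0}\frac{2q-q^y-q^{-y}}{y^2}.
\]
Hence $\int h\Lambda^{2\alpha}q\ge0$. By \eqref{der}, $\norm{w(t)}_2$ is nonincreasing.

\smallskip
{\bf Step 4.} \emph{Integration in $\kappa$.} Let $\kappa\ge\kappa_0=1+8\norm\phi_{H^{-1}}^2$, so that $\norm{Kq(0)}_2\le\sqrt\kappa/8$. As long as $\norm{Kq}_2<\sqrt\kappa/4$, Step 3 and \eqref{gard} give
\[
\norm{Kq(t)}_2\le\tfrac53\norm{Kq(0)}_2\le\tfrac5{24}\sqrt\kappa .
\]
By continuity this holds on all of $[0,T]$. Square the first inequality and integrate it against $\kappa^{1-2\rho}\,d\kappa$. As $0<\rho<1$,
\[
\int_{\kappa_0}^\infty\frac{\kappa^{1-2\rho}}{\xi^2+\kappa^2}\,d\kappa\sim(\xi^2+\kappa_0^2)^{-\rho}.
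\]
The right side lies between $\kappa_0^{-2\rho}\jb\xi^{-2\rho}$ and $\jb\xi^{-2\rho}$, and the proposition follows.
\end{proof}

\begin{proposition}\label{glob}
Let $s>s_*$ and $T>0$. Every $\phi\in H^s$ generates a unique solution on $[0,T]$. The solution map from $H^s$ to $E^s(T)\cap F^s(T)$ is smooth, and Lipschitz on bounded sets. If $\nu=0$, the Lipschitz constants are independent of $\epsilon\in[0,1]$, and the solution depends continuously on $(\epsilon,\phi)$.
\end{proposition}
\begin{proof}
Uniqueness is Proposition \ref{uniq}. Fix $R_0>0$. Choose $R\ge R_0+1$ so that the bound of Proposition \ref{apr} is at most $R-1$ whenever $\norm\phi_{H^{-\rho}}<R_0$. Take $\delta$ as in Proposition \ref{loc}, for both exponents $s$ and $\max(s,3)$.

For $\phi\in B_{R_0}$ put $\phi_0=\phi$. As long as $\phi_j\in B_R$, define
\[
f_j=f_\epsilon(\phi_j),\qquad u_j=U_\epsilon(\phi_j,f_j),\qquad\phi_{j+1}=u_j(\delta).
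\]
If $\phi_0,\dots,\phi_{n-1}\in B_R$, set
\begin{equation}\label{glue}
f=\sum_{j<n}f_j(\cdot,t-j\delta),\qquad u=U_\epsilon(\phi,f)\in E^s\cap F^s .
\end{equation}
By Proposition \ref{lin}(ii) and induction on $j$, $u(t)=u_j(t-j\delta)$ on $I_j=[j\delta,(j+1)\delta]$. So the $j$th term of $f$ is $\one_{I_j}G(u)$. Hence $f=\one_{[0,n\delta]}G(u)$, and $u$ is a solution on $[0,n\delta]$.

We claim that $\norm{\phi_n}_{H^{-\rho}}\le R-1$ for all $n$ and all $\phi\in B_{R_0}$. Assume this for all smaller indices. If $\phi\in H^\infty$, the same construction works with exponent $\max(s,3)$, and by uniqueness it gives the same solution. Then $u\in C([0,n\delta];H^3)$, and Proposition \ref{apr} proves the claim for this $\phi$. The general case follows by density, since $\phi_n$ depends continuously on $\phi$.

We may therefore take $n\delta\ge T$ in \eqref{glue}. The map $\phi\mapsto u$ is built by finitely many sums and compositions from $f_\epsilon$, $U_\epsilon$, time translation and evaluation at $t=\delta$. It inherits the stated properties from Propositions \ref{lin} and \ref{loc}. Since $R_0$ was arbitrary, the proof is complete.
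\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Proposition \ref{glob} with $\nu=1$, together with \eqref{emb}, gives everything except the smoothing. Since $X^{1/2,s,\alpha}\subset L^2_tH_x^{s+\alpha}$, there are arbitrarily small $t_0>0$ with $u(t_0)\in H^{s+\alpha}$. By existence in $H^{s+\alpha}$ and uniqueness in $H^s$, $u(t_0+\cdot)$ is the global $H^{s+\alpha}$ solution with this initial value. Repeating the argument gives $u\in C((0,\infty);H^{s+k\alpha})$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The solution of Theorem \ref{t1} lies in $F^s(T)$, by Proposition \ref{glob} with $\nu=1$. By uniqueness it is also the solution given by Proposition \ref{glob} with $\nu=0$. This proves the Lipschitz bound uniformly in $\epsilon$. The best constant is nondecreasing in $T$ and $R$, so it has a continuous majorant. For the last assertion, take $\phi_2=0$ and use \eqref{emb}.
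\end{proof}

\section{Limit Behavior}

\begin{proof}[Proof of Theorem \ref{t3}]
By Proposition \ref{glob} with $\nu=0$, the solution with initial value $\phi$ is a continuous function of $\epsilon\in[0,1]$ with values in $F^s(T)$. For $\epsilon>0$ it is $S_T^\epsilon\phi$. For $\epsilon=0$ it is the only solution of KdV in $F^s(T)$. This is the usual solution $S_T\phi$ of \cite{KPV,CKSTT}, because the latter is the restriction of an element of $X_0^{b',s}\subset F^s$ for some $b'>1/2$.
\end{proof}

\end{document}
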